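\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[all]{xy}

\newcommand{\w}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_\mathrm{fin}}
\newcommand{\ufin}{\mathsf{U}_\mathrm{fin}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nto}{\nrightarrow}
\newcommand{\pr}[2]{{\txt{$#2$\\(#1)}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
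\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Selection principles for $\tau$- and $\tau^*$-covers]
{The implications among selection principles for $\tau$-covers and $\tau^*$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Selection principles, Scheepers Diagram, $\tau$-cover, $\tau^*$-cover, linear refinement}
\subjclass{Primary: 54D20; Secondary: 03E17, 03E35}

\begin{document}

\begin{abstract}
Adding $\tau^*$-covers, or $\tau$-covers, to the Scheepers Diagram produces a diagram of 22 covering properties.
We determine all provable implications in the first diagram, and decide all but two in the second.
For $\tau^*$-covers, the only arrow that can be added is the one Peng found in the classic diagram.
For $\tau$-covers, we prove in ZFC that $\sone(\Ga,\Tau)=\sone(\Ga,\Ga)$, $\sone(\Tau,\Tau)=\sone(\Tau,\Ga)$
and $\sone(\Om,\Tau)=\sone(\Om,\Ga)$, and establish three further implications.
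This solves a problem of Scheepers and strengthens Peng's theorem.
\end{abstract}

\maketitle

\section{Overview}

\subsection{Selective covering properties}
Throughout, $X$ is a \emph{set of reals}: an infinite, zero-dimensional, separable metrizable space.
Our notation for cardinal characteristics follows \cite{Blass}.
We write $a\as b$ if $a\sm b$ is finite.
A collection of infinite subsets of a countable set is \emph{linear} if any two of its members are $\as$-comparable.
A \emph{linear refinement} of a collection $\cF$ is a linear collection that has a member $\as$-below each member of $\cF$.
A \emph{pseudointersection} of $\cF$ is an infinite set that is $\as$-below all members of $\cF$.

Covers are countable and open, and do not have $X$ as a member.
The \emph{trace} of a point $x$ on a cover $\cU$ is the set $\{U\in\cU : x\in U\}$.
Let $\Op$ be the class of all covers of $X$. An infinite cover belongs to
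\begin{itemize}
\item[$\Om$] if each finite subset of $X$ is contained in one of its members;
\item[$\Tau^*$] if its traces are infinite and have a linear refinement;
\item[$\Tau$] if its traces are infinite and form a linear collection;
\item[$\Ga$] if its traces are cofinite.
\end{itemize}
Thus $\Ga\sub\Tau\sub\Tau^*\sub\Om\sub\Op$.
The members of $\Tau$ and $\Tau^*$ are the \emph{$\tau$-covers} and \emph{$\tau^*$-covers}.
Tsaban introduced them in connection with the minimal tower problem \cite{tau, tautau}.

Let $\rmA$ and $\rmB$ be classes of covers. Scheepers's selection principles \cite{coc1} assert that,
for all $\cU_0,\cU_1,\ldots\in\rmA$:
\begin{description}
\item[$\sone(\rmA,\rmB)$] There are $U_n\in\cU_n$ with $\{U_n : n<\w\}\in\rmB$.
\item[$\sfin(\rmA,\rmB)$] There are finite $\cF_n\sub\cU_n$ with $\bigcup_n\cF_n\in\rmB$.
\item[$\ufin(\rmA,\rmB)$] If no $\cU_n$ has a finite subcover, there are finite $\cF_n\sub\cU_n$ with
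$\{\bigcup\cF_n : n<\w\}\in\rmB$.
\end{description}
The sets $\cF_n$ may be empty.
Let $\Theta$ be $\Tau$ or $\Tau^*$. The nontrivial properties obtained from $\Ga$, $\Theta$, $\Om$ and $\Op$
reduce to those in Figure~\ref{fig} \cite{tautau}. We number them as in \cite{MiST}.
Properties (8), (11), (18) and (21) are those of Gerlits--Nagy, Rothberger, Hurewicz and Menger.

\begin{figure}[ht]
{\scriptsize
$$\xymatrix@C=12pt@R=9pt{
\pr{18}{\ufin(\Op,\Ga)}\ar[rr] & & \pr{19}{\ufin(\Op,\Theta)}\ar[rr] & & \pr{20}{\ufin(\Op,\Om)}\ar[r] & \pr{21}{\sfin(\Op,\Op)}\\
 & & \pr{12}{\sfin(\Ga,\Theta)}\ar[u]\ar[rr] & & \pr{13}{\sfin(\Ga,\Om)}\ar[u] & \\
\pr{0}{\sone(\Ga,\Ga)}\ar[uu]\ar[r] & \pr{1}{\sone(\Ga,\Theta)}\ar[ur]\ar[rr] & & \pr{2}{\sone(\Ga,\Om)}\ar[ur]\ar[rr] & & \pr{3}{\sone(\Ga,\Op)}\ar[uu]\\
 & & \pr{14}{\sfin(\Theta,\Theta)}\ar'[u][uu]\ar'[r][rr] & & \pr{15}{\sfin(\Theta,\Om)}\ar'[u][uu] & \\
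\pr{4}{\sone(\Theta,\Ga)}\ar[uu]\ar[r] & \pr{5}{\sone(\Theta,\Theta)}\ar[uu]\ar[ur]\ar[rr] & & \pr{6}{\sone(\Theta,\Om)}\ar[uu]\ar[ur]\ar[rr] & & \pr{7}{\sone(\Theta,\Op)}\ar[uu]\\
 & & \pr{16}{\sfin(\Om,\Theta)}\ar'[u][uu]\ar'[r][rr] & & \pr{17}{\sfin(\Om,\Om)}\ar'[u][uu] & \\
\pr{8}{\sone(\Om,\Ga)}\ar[uu]\ar[r] & \pr{9}{\sone(\Om,\Theta)}\ar[uu]\ar[ur]\ar[rr] & & \pr{10}{\sone(\Om,\Om)}\ar[uu]\ar[ur]\ar[rr] & & \pr{11}{\sone(\Op,\Op)}\ar[uu]
}$$}
\caption{The diagram for $\Theta\in\{\Tau,\Tau^*\}$}\label{fig}
\end{figure}

\subsection{The classification problem}
The basic question about Figure~\ref{fig} is which arrows can be added to it.
For the properties that do not mention $\Theta$, Just, Miller, Scheepers and Szeptycki \cite{coc2} left two cases open.
Peng \cite{Peng} settled both: $\ufin(\Op,\Ga)$ implies $\sfin(\Ga,\Om)$ and,
under the Continuum Hypothesis (CH), $\ufin(\Op,\Om)$ does not.

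For $\Theta=\Tau$, Mildenberger, Shelah and Tsaban \cite{MiST} compared cardinal characteristics to refute 21 of the
76 implications that were then open. The remaining ones were posed again in \cite{OPiT}.
One of them is Scheepers's question whether $\sone(\Om,\Tau)$ implies the Hurewicz property.
For $\Theta=\Tau^*$, Zdomskyy \cite{Zd} showed that some additional arrows are consistent, and
the results of Machura, Shelah and Tsaban \cite{MaST} rule out many candidates.
The latter paper leaves the general question open. We answer it.

\begin{thm}\label{main1}
Let $\Theta=\Tau^*$. An implication between two properties in Figure~\ref{fig} is provable in ZFC if, and only if,
it is a composition of arrows of the figure and Peng's implication $\ufin(\Op,\Ga)\to\sfin(\Ga,\Om)$.
\end{thm}

Statements of unprovability assume, as usual, that ZFC is consistent.
By Theorem~\ref{main1}, no two properties in the diagram for $\tau^*$-covers are provably equivalent.
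The diagram for $\tau$-covers behaves differently.

\begin{thm}\label{main2}
Let $\Theta=\Tau$. The following assertions hold in ZFC:
\begin{align*}
\sone(\Ga,\Tau)&=\sone(\Ga,\Ga), & \sfin(\Om,\Tau)&\to\sone(\Om,\Om),\\
\sone(\Tau,\Tau)&=\sone(\Tau,\Ga), & \sfin(\Ga,\Tau)&\to\sone(\Ga,\Op),\\
\sone(\Om,\Tau)&=\sone(\Om,\Ga), & \ufin(\Op,\Tau)&\to\sfin(\Ga,\Om).
\end{align*}
Every provable implication between two properties in Figure~\ref{fig} is a composition of these and the arrows of the figure,
with the possible exceptions of $\sfin(\Ga,\Tau)\to\sone(\Ga,\Om)$ and $\sfin(\Tau,\Tau)\to\sone(\Ga,\Om)$.
\end{thm}

In particular, the answer to Scheepers's question is positive. We were not able to decide the two exceptional implications.

The six assertions of Theorem~\ref{main2} are proved in Section~\ref{sec:ZFC}.
In Section~\ref{sec:con} we construct the counterexamples, and check that they account for all other cases.

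\section{Results in ZFC}\label{sec:ZFC}

\subsection{Indexed families}
It is convenient to allow repetitions in covers.

\begin{defn}
A \emph{family} is a sequence $(U_i)_{i\in I}$ of open subsets of $X$, where $I$ is countable.
The sets $U_i$ need not be distinct, and may equal $X$. The \emph{trace} of $x$ is $t(x)=\{i : x\in U_i\}$.
The family is an \emph{$\Op$-family} if all traces are nonempty, and an \emph{$\Om$-family} if any finitely many traces have
infinite intersection. It is a \emph{$\Tau^*$-}, \emph{$\Tau$-} or \emph{$\Ga$-family} if the traces are infinite and,
respectively, have a linear refinement, are linear, or are cofinite.
\end{defn}

A selection from a sequence of families is indexed by the numbers $n$ for $\sone$ and $\ufin$, and by the selected pairs $(n,i)$ for $\sfin$.
We use the next lemma without further mention. We do not need it for $\ufin(\Op,\Ga)$.

\begin{lem}
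The properties in Figure~\ref{fig}, other than $\ufin(\Op,\Ga)$, do not change if covers are replaced by families and the
restriction on finite subcovers is dropped.
\end{lem}
\begin{proof}
Countable spaces satisfy both versions of all properties, so assume that $X$ is uncountable.

A bijectively indexed cover is a family of the same type.
An $\Om$-family of proper subsets of $X$ has infinitely many distinct members. It remains an $\Om$-family when restricted to
a trace, or to a member of a linear refinement of the traces. Thus, the map $i\mapsto U_i$ sends these sets to infinite sets.
As this map also preserves $\as$, the members of a $\rmB$-family of proper subsets of $X$ form a cover in $\rmB$.
This shows that the version for families implies the version for covers.

For the converse, consider first a sequence of $\rmA$-families, where $\rmA\neq\Op$.
Restrict each family to the trace of a point that lies in no finite member of any of them.
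The types are preserved, and all members are now infinite.
Recursively remove one point from each member, never using a point twice, so that the resulting sets are all distinct.
We obtain covers in $\rmA$. Select from these covers, and put the removed points back. This adds at most one index to each trace.

The converse is clear for $\sone(\Op,\Op)$ and $\sfin(\Op,\Op)$.
For $\ufin$, if infinitely many of the families have finite subcovers, select these subcovers and nothing else.
Otherwise, select from the families with no finite subcover, and replace $\cF_n$ by $\emptyset$ whenever $\bigcup\cF_n$ repeats an earlier union.
\end{proof}

We will often use the fact that a countable linear collection has a pseudointersection.

\subsection{Selecting one set from each cover}
In \cite{MiST}, two copies of a tower are placed on alternate covers, to show that $\sone(\Tau,\Tau)=\sone(\Tau,\Ga)$ provided that
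$\sone(\Tau,\Tau)$ is preserved by finite unions. The following observation supplies two suitable pieces inside a single space.

\begin{lem}\label{two}
Let $\cJ$ be a $\sigma$-ideal on $X$ that contains all singletons but not $X$. Then there are disjoint open sets $C_0,C_1\notin\cJ$.
\end{lem}
\begin{proof}
As $X$ has a countable base, the union of all open sets in $\cJ$ is in $\cJ$.
There are two points outside this union. Take disjoint neighborhoods of them.
\end{proof}

\begin{thm}\label{collapse}
For each $\rmA\in\{\Ga,\Tau,\Om\}$, we have $\sone(\rmA,\Tau)=\sone(\rmA,\Ga)$.
\end{thm}
\begin{proof}
Say that a sequence of families \emph{defeats} a set $Y\sub X$ if, whenever one set is selected from each family,
some point of $Y$ misses infinitely many of the selected sets. We claim:
\begin{quote}
$(*)$ If $X$ satisfies $\sone(\rmA,\Tau)$, then there are no disjoint open sets $C_0,C_1$, each defeated by a sequence of $\rmA$-families.
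\end{quote}
Otherwise, add $C_1$ to all sets in the sequence defeating $C_0$, add $C_0$ to all sets in the sequence defeating $C_1$, and interleave the
two sequences. These are still $\rmA$-families. For every selection, some $x_0\in C_0$ misses infinitely many sets selected from the first sequence,
and belongs to all sets selected from the second. Some $x_1\in C_1$ does the opposite. The traces of $x_0$ and $x_1$ are incomparable. This proves $(*)$.

Assume that $X$ satisfies $\sone(\Ga,\Tau)$. Let $\cJ$ consist of the sets defeated by no sequence of $\Ga$-families.
We check that $\cJ$ is closed under countable unions. Let $Y_0,Y_1,\ldots\in\cJ$, and let $(U^n_m)_{m<\w}$, for $n<\w$, be $\Ga$-families.
Put $M^0_n=\w$. Given infinite sets $M^k_n$ for all $n$, split each of them into infinitely many infinite pieces,
and apply $Y_k\in\cJ$ to the countably many resulting $\Ga$-families.
We obtain infinite sets $M^{k+1}_n\sub M^k_n$ such that each point of $Y_k$ is in $U^n_m$ for all but finitely many pairs $(n,m)$ with $m\in M^{k+1}_n$.
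Choose $g(n)\in M^{n+1}_n$. Each point of $\bigcup_kY_k$ is in $U^n_{g(n)}$ for all but finitely many $n$.
Thus $\cJ$ is a $\sigma$-ideal. By $(*)$ and Lemma~\ref{two}, $X\in\cJ$; that is, $X$ satisfies $\sone(\Ga,\Ga)$.

Assume that $X$ satisfies $\sone(\Tau,\Tau)$. By the previous paragraph, it suffices to show that every $\Tau$-family $(U_m)_{m<\w}$ has a $\Ga$-subfamily.
If not, its traces have no pseudointersection. Let $\cJ$ consist of the sets $Y$ such that $\{t(y) : y\in Y\}$ has a pseudointersection.
If $p$ is such a pseudointersection, choose $x\in X$ with $p\not\as t(x)$. By linearity, $t(x)\as t(y)$ for all $y\in Y$.
Since any countably many traces have a pseudointersection, $\cJ$ is a $\sigma$-ideal.
The $\Tau$-families $(U_m)_{m\ge n}$, for $n<\w$, defeat every set not in $\cJ$. By Lemma~\ref{two}, this contradicts $(*)$.

Finally, assume that $X$ satisfies $\sone(\Om,\Tau)$. Selecting from the tails of an $\Om$-family, we see that it has a $\Tau$-subfamily.
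As $X$ satisfies $\sone(\Tau,\Tau)=\sone(\Tau,\Ga)$, it satisfies $\sone(\Om,\Ga)$.
\end{proof}

\subsection{Selecting finitely many sets from each cover}

\begin{thm}\label{roth}
$\sfin(\Om,\Tau)$ implies $\sone(\Om,\Om)$.
\end{thm}
\begin{proof}
Let $X\sub 2^\w$ satisfy $\sfin(\Om,\Tau)$. We first prove $\sone(\Op,\Op)$.
Order $2^\w$ lexicographically. A \emph{cylinder} is the set of all extensions of a finite binary sequence.
Index a given countable list of open covers of $X$ as $\cU_{k,\sigma}$ and $\cV_{k,j}$,
where $j<k<\w$ and $\sigma$ is a finite sequence of cylinders.

A \emph{$k$-chain} is a sequence $(V_0,\dots,V_{k-1})$ of pairwise disjoint cylinders of diameter at most $2^{-k}$, listed from left to right,
such that each $V_j\cap X$ is contained in a member of $\cU_{k,(V_0,\dots,V_{j-1})}$ and in a member of $\cV_{k,j}$.
Any $k$ points of $X$ are covered by a $k$-chain: choose small neighborhoods of the points from left to right.
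Thus, for each $n$, the unions of the $k$-chains with $k>n$ form an $\Om$-family.
By $\sfin(\Om,\Tau)$, there is a set $S$ of chains, with finitely many $k$-chains for each $k$, whose unions form a $\Tau$-family.
Let $t(x)\sub S$ be the trace of $x$.

For each $k$, and each proper initial segment $\sigma$ of a $k$-chain in $S$, fix one cylinder $V(k,\sigma)$ that immediately follows $\sigma$
in some $k$-chain in $S$. Select from $\cU_{k,\sigma}$ a set containing $V(k,\sigma)\cap X$. It remains to cover the set
$$Z=X\sm\bigcup_{k,\sigma}V(k,\sigma).$$

Let $y<x$ be points of $Z$. We claim that $t(x)\as t(y)$.
For arbitrarily large $k$, there are a $k$-chain $(V_0,\dots,V_{k-1})\in S$ and $j<k$ with $y\in V_j$.
If $k$ is large, then $x\notin V_0\cup\dots\cup V_j$.
Extend $(V_0,\dots,V_j)$ to a $k$-chain in $S$ by repeatedly appending the cylinder $V(k,\sigma)$ to the current sequence $\sigma$.
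The resulting chain covers $y$ and, as $x\in Z$, does not cover $x$. Thus $t(y)\not\as t(x)$, and the claim follows from linearity.

The set $Z$ has a countable cofinal subset. By the claim, the traces of the points of $Z$ have a pseudointersection $P\sub S$.
We may assume that $P$ has at most one $k$-chain for each $k$. For each $k$-chain $(V_0,\dots,V_{k-1})\in P$ and each $j<k$,
select from $\cV_{k,j}$ a set containing $V_j\cap X$. These sets cover $Z$. This proves $\sone(\Op,\Op)$.

Now consider a sequence of $\Om$-families. By taking finite intersections, we may assume that each of them refines the previous ones.
Let $(W_i)_{i\in I}$ be a $\Tau$-family selected from them by $\sfin(\Om,\Tau)$.
For each $k$, the indices coming from the families numbered $k$ or more form a cofinite set $I_k\sub I$, and $(W_i)_{i\in I_k}$ covers $X$.
Apply $\sone(\Op,\Op)$ to infinitely many disjoint subsequences of this sequence of covers.
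We obtain $i_k\in I_k$ such that each point is in $W_{i_k}$ for infinitely many $k$.
The map $k\mapsto i_k$ is finite-to-one, so $(W_{i_k})_{k<\w}$ is a $\Tau$-family, and hence an $\Om$-family.
Each set $W_{i_k}$ is contained in a member of the $k$-th given family.
\end{proof}

The next proof proceeds by contradiction. A failure of $\sone(\Ga,\Op)$ yields a notion of largeness for subsets of $X$.
Using $\sfin(\Ga,\Tau)$, we show that every sequence of open sets has a subsequence that is constant on a large set.
We then construct a sequence that has no such subsequence.

\begin{thm}\label{GO}
$\sfin(\Ga,\Tau)$ implies $\sone(\Ga,\Op)$.
\end{thm}

Assume that $X$ satisfies $\sfin(\Ga,\Tau)$, and that the $\Ga$-families $(U^n_m)_{m<\w}$, for $n<\w$, witness the failure of $\sone(\Ga,\Op)$. Define
$$z_m(x)=\max\{k\le m : x\in U^n_m\text{ for all }n<k\}.$$
The sets $\{x : z_m(x)\ge k\}$ are open, and $\lim_mz_m(x)=\infty$ for each $x$.
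Call a set $Y\sub X$ \emph{large} if there is a strictly increasing $h\in\w^\w$ such that
$$(\forall g\in\w^\w)\,(\exists x\in Y)\,(\forall n)\quad z_{g(n)}(x)\le h(n).$$
The identity function witnesses that $X$ is large.

\begin{lem}\label{sigma}
If $\bigcup_{k<\w}Y_k$ is large, then some $Y_k$ is large.
\end{lem}
\begin{proof}
Let $h$ be a witness for the union, and split $\w$ into infinite sets $N_k$.
If $Y_k$ is not large, there is $g_k\colon N_k\to\w$ such that each $x\in Y_k$ has $z_{g_k(n)}(x)>h(n)$ for some $n\in N_k$.
If this holds for all $k$, the function $\bigcup_kg_k$ contradicts the choice of $h$.
\end{proof}

\begin{lem}\label{homog}
Let $Y$ be large, let $A\sub\w$ be infinite, and let $W_m$, for $m\in A$, be relatively open subsets of $Y$.
There are a large $Y'\sub Y$ and an infinite $B\sub A$ such that either $Y'\sub W_m$ for all $m\in B$, or $Y'\cap W_m=\emptyset$ for all $m\in B$.
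\end{lem}
\begin{proof}
Extend the sets $W_m$ to open subsets of $X$, and let $h$ be a witness for $Y$. For each $n$, the sets
$$V^n_m=\{x : z_m(x)>n\}\cup W_m\qquad(m\in A,\ m\ge n)$$
form a $\Ga$-family. Apply $\sfin(\Ga,\Tau)$. Among the selected pairs, choose pairs $(n_k,m_k)$ with $n_k\ge h(2k)$ and $m_0<m_1<\dots$. The set
$$Y_0=\{x\in Y : z_{m_k}(x)\le h(2k)\text{ for all }k\}$$
is large, with witness $n\mapsto h(2n+1)$: given $g$, apply the largeness of $Y$ to the sequence $m_0,g(0),m_1,g(1),\dots$.

For $x\in Y_0$, let $s(x)=\{k : x\in W_{m_k}\}$. Then $s(x)=\{k : x\in V^{n_k}_{m_k}\}$, so these sets are pairwise $\as$-comparable.
There is an infinite, coinfinite set $s\sub\w$ that is comparable with all of them.
Indeed, if some $s(x)$ is infinite and coinfinite we take it, and otherwise any infinite, coinfinite set will do.
Thus $Y_0$ is the union of the sets
$$\{x\in Y_0 : s\sm j\sub s(x)\}\quad\text{and}\quad\{x\in Y_0 : s(x)\sub s\cup j\}\qquad(j<\w).$$
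By Lemma~\ref{sigma}, one of them is large. Let $Y'$ be this set, and let $B$ be $\{m_k : k\in s\sm j\}$ or $\{m_k : k\notin s\cup j\}$, accordingly.
\end{proof}

\begin{lem}\label{cont}
There are a large set $Y$, an infinite set $B\sub\w$, and continuous functions $u_m\colon Y\to\w$ for $m\in B$,
such that $u_m(x)\le z_m(x)$ and $\lim_{m\in B}u_m(x)=\infty$ for all $x\in Y$.
\end{lem}
\begin{proof}
Every open subset of $X$ is an increasing union of clopen sets. Thus, for each $a$, there are continuous functions
$z_{a,0}\le z_{a,1}\le\dots$ from $X$ to $\w$ whose pointwise limit is $z_a$.
Let $\theta_m(x)$ be the least $a<m$ with $z_{a,m}(x)<z_a(x)$, or $m$ if there is none.
Then $\lim_m\theta_m(x)=\infty$, and the sets $\{x : \theta_m(x)\le k\}$ are open. Consequently, the sets
$$W_m=\{x : \theta_m(x)\le z_m(x)\}=\bigcup_{k\le m}\{x : \theta_m(x)\le k\le z_m(x)\}$$
are open. Lemma~\ref{homog} provides a large set $Y$ and an infinite set $B$.

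Suppose that $Y\sub W_m$ for all $m\in B$. For each $m\in B$, shrink the displayed open cover of $Y$ to a clopen partition of $Y$.
This defines a continuous function $u_m$ with $\theta_m\le u_m\le z_m$ on $Y$, as required.

Suppose that $Y\cap W_m=\emptyset$ for all $m\in B$. We show that each $z_a$ is continuous on $Y$, so that we can take $u_m=z_m$.
Given $x\in Y$, choose $m\in B$ with $z_m(x)\ge a$. On the neighborhood $\{y\in Y : z_m(y)\ge a\}$ of $x$ we have $\theta_m>z_m\ge a$,
and hence $z_a=z_{a,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GO}]
Take $Y$, $B$ and $u_m$ as in Lemma~\ref{cont}. For $x\in Y$ and $m\le\w$, define natural numbers $k^m_0(x)=0$ and
$$k^m_{r+1}(x)=\max\bigl(\{k^m_r(x)+1\}\cup\{i\in B : i<m,\ u_i(x)\le k^m_r(x)\}\bigr).$$
For $m\in B$, let $\rho_m(x)$ be the least $r$ with $u_m(x)\le k^m_r(x)$.
This number depends only on the values $u_i(x)$ for $i\le m$, so $\rho_m$ is continuous.
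By Lemma~\ref{homog}, there are a large $Y'\sub Y$ and an infinite $B'\sub B$ such that all numbers $\rho_m(x)$,
for $x\in Y'$ and $m\in B'$, have the same parity.

Let $h$ be a witness for $Y'$. Choose $g(n)\in B'$ with $g(n)\ge h(n+1)$, and then $x\in Y'$ with $u_{g(n)}(x)\le h(n)$ for all $n$.
Write $k_r=k^\w_r(x)$. Consider any $r\ge1$ with $k_r\ge h(0)$. Take $n$ with $h(n)\le k_r<h(n+1)$, and let $m=g(n)$. Then
$$u_m(x)\le k_r<m.$$
Every $i\in B$ with $u_i(x)\le k_{r-1}$ satisfies $i\le k_r<m$. It follows that $u_m(x)>k_{r-1}$ and, by induction, that $k^m_s(x)=k_s$ for all $s\le r$.
Hence $\rho_m(x)=r$. Thus, the numbers $\rho_m(x)$, for $m\in B'$, include all sufficiently large integers. This is a contradiction.
\end{proof}

\subsection{Selecting finite unions}
Since $\ufin(\Op,\Ga)$ implies $\ufin(\Op,\Tau)$, the following theorem contains Peng's.
The alternation of unions and intersections in its proof is due to Peng \cite{Peng}; see also Tsaban's exposition \cite{Book}.
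The new point is that, when the traces are merely linear, the points can be treated in a suitable order.

\begin{thm}\label{peng}
$\ufin(\Op,\Tau)$ implies $\sfin(\Ga,\Om)$.
\end{thm}
\begin{proof}
Let $(U^j_m)_{m<\w}$, for $j<\w$, be $\Ga$-families. Put $U^{0,j}_m=\bigcap_{i\le j}U^i_m$ and $W^{-1}_m=X$.
Suppose that we have $\Ga$-families $(U^{l,j}_m)_{m<\w}$ for all $j$, and a $\Tau$-family $(W^{l-1}_m)_{m<\w}$.
For each $j$, the sets $U^{l,j}_m\cap W^{l-1}_m$, for $m\ge j$, cover $X$. Choose finite sets $F^l_j\sub[j,\w)$ such that the sets
$$W^l_j=\bigcup_{m\in F^l_j}\bigl(U^{l,j}_m\cap W^{l-1}_m\bigr)\qquad(j<\w)$$
form a $\Tau$-family, and denote its traces by $t^l(x)$. For each $j$, the sets
$$U^{l+1,j}_n=\bigcap_{m\in F^l_n}U^{l,j}_m\qquad(n<\w)$$
form a $\Ga$-family, an empty intersection being $X$. This completes the recursion.

Let $G_n$ be the set of last terms of all sequences $n=n_k,n_{k-1},\dots,n_0$ with $k\le n$ and $n_l\in F^l_{n_{l+1}}$ for all $l<k$.
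The set $G_n$ is finite. We show that the sets $U^n_m$, for $m\in G_n$, form an $\Om$-family.

Given $k$ points of $X$, list them as $x_0,\dots,x_{k-1}$, choosing $x_l$ with $\as$-largest trace $t^l$ among the points not yet listed.
There is $N\ge k$ such that $t^l(x_{l+1})\sm N\sub t^l(x_l)$ for all $l<k-1$.
Take any $n_k\in t^{k-1}(x_{k-1})\sm N$. Given $n_{l+1}\in t^l(x_l)\sm N$, choose $n_l\in F^l_{n_{l+1}}$ with
$$x_l\in U^{l,n_{l+1}}_{n_l}\cap W^{l-1}_{n_l}.$$
Then $n_l\ge n_{l+1}\ge N$. If $l>0$, then $n_l\in t^{l-1}(x_l)\sm N\sub t^{l-1}(x_{l-1})$, and we can continue. For each $l<k$, we have
$$x_l\in U^{l,n_{l+1}}_{n_l}\sub U^{l-1,n_{l+1}}_{n_{l-1}}\sub\dots\sub U^{0,n_{l+1}}_{n_0}\sub U^{n_k}_{n_0}.$$
Here $n_0\in G_{n_k}$, and there were infinitely many choices for $n_k$.
\end{proof}

\section{Consistency results}\label{sec:con}

\subsection{A set satisfying $\sone(\Ga,\Ga)$ but not $\sfin(\Tau,\Om)$}

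\begin{thm}\label{tree}
Assume CH. There is a set of reals that satisfies $\sone(\Ga,\Ga)$, but not $\sfin(\Tau,\Om)$.
\end{thm}

We work in a product of finite trees. For a finite set $D\sub2^{<\w}$, let $\rk(D)$ be the largest $r$ such that $2^{<r}$ embeds in $D$
by a map preserving proper extension and incomparability.
The first lemma is an elementary density result for trees, of the kind studied in \cite{PST}.

\begin{lem}\label{dense}
Each nonempty finite set $D\sub2^{<\w}$ carries a probability measure $\nu$ such that $\rk(E)\ge\nu(E)\rk(D)/2$ for all $E\sub D$.
\end{lem}
\begin{proof}
We may assume that $D=2^{<r}$. Give each node $s$ the weight $2^{-|s|}$, and the measure $2^{-|s|}/r$.
Label each $s\in E$ by $\rk(\{t\in E : s\sub t\})$. A node cannot have two incomparable extensions with the same label as its own.
Thus, the nodes with a given label form chains whose least elements are pairwise incomparable, and their total weight is at most $2$.
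There are at most $\rk(E)$ labels, so $\nu(E)\le2\rk(E)/r$.
\end{proof}

Let $a_0=1/2$. Given $a_i$, choose an integer $H_i\ge\max\{2,a_i^{-i}\}$, and put
$$C_i=2^{<H_i},\qquad a_{i+1}=a_i\,2^{-|C_i|-1}.$$
Let $K=\prod_iC_i$. A \emph{condition} is a sequence $D$ of nonempty sets $D_i\sub C_i$ such that $\lim_ia_i^k\rk(D_i)=\infty$ for every $k$.
The sequence $(C_i)_{i<\w}$ is a condition. Write $E\le D$ if $E_i\sub D_i$ for all but finitely many $i$, and let
$$[D]=\{x\in K : x(i)\in D_i\text{ for all but finitely many }i\}.$$
Every sequence $D^0\ge D^1\ge\dots$ of conditions has a lower bound. To see this, choose $i_0<i_1<\dots$ such that
$D^k_i\sub\bigcap_{j\le k}D^j_i$ and $a_i^k\rk(D^k_i)\ge k$ for all $i\ge i_k$, and use $D^k_i$ for $i_k\le i<i_{k+1}$.

The next lemma is related to the partition theorems for products of finite sets in \cite{ShZ}.
\emph{Bounded} means bounded with respect to eventual dominance $\le^*$.

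\begin{lem}\label{bound}
For each condition $D$ and each Borel map $f\colon K\to\w^\w$, there is a condition $E\le D$ such that $f$ is bounded on $[E]$.
\end{lem}
\begin{proof}
Let $\nu_i$ be the measure on $D_i$ from Lemma~\ref{dense}, and consider the product measure on $\prod_iD_i$.
By the Borel--Cantelli Lemma, a Borel map into $\w^\w$ is bounded on a set of measure one.
Apply this to the countably many maps obtained by first replacing an initial segment of $x$ by a fixed one, and then applying $f$.
We obtain $b\in\w^\w$ and a closed set $F_0\sub\prod_iD_i$, of measure at least $a_0$,
such that $f(x)\le^*b$ whenever $x\in K$ differs from a point of $F_0$ in finitely many coordinates.

Suppose that $F_i\sub\prod_{j\ge i}D_j$ is closed, of measure at least $a_i$.
By Fubini's Theorem, the set of $y\in\prod_{j>i}D_j$ whose section $\{s : (s,y)\in F_i\}$ has measure at least $a_i/2$ has itself measure at least $a_i/2$.
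There are at most $2^{|C_i|}$ possible sections. Thus, there is $E_i\sub D_i$ with $\nu_i(E_i)\ge a_i/2$ such that the closed set
$$F_{i+1}=\{y : E_i\times\{y\}\sub F_i\}$$
has measure at least $a_{i+1}$.

By Lemma~\ref{dense}, $\rk(E_i)\ge a_i\rk(D_i)/4$, so $E$ is a condition.
We have $E_0\times\dots\times E_i\times F_{i+1}\sub F_0$ for all $i$. As $F_0$ is closed, $\prod_iE_i\sub F_0$. Thus, $b$ bounds $f$ on $[E]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
Split $\w$ into infinite sets $N_n$. Enumerate the Borel maps from $K$ to $\w^\w$ as $f_\alpha$, and the elements of $\w^\w$ as $g_\alpha$, for $\alpha<\w_1$.
We construct decreasing conditions $D^\alpha$ and points $x_\alpha,y_\alpha\in K$.

At step $\alpha$, take a condition $E^\alpha$, below all $D^\beta$ for $\beta<\alpha$, such that $f_\alpha$ is bounded on $[E^\alpha]$.
Changing finitely many coordinates, assume that $\rk(E^\alpha_i)\ge2$ for all $i$.
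Let $s_i$ and $s_i'$ be the images of the two successors of the root under an embedding that witnesses $\rk(E^\alpha_i)$. Define
$$D^\alpha_i=\{s\in E^\alpha_i : s_i\sub s\},\qquad x_\alpha(i)=s_i,\qquad
y_\alpha(i)=\begin{cases}s_i' & i\in N_n,\ i<g_\alpha(n),\\ s_i & i\in N_n,\ i\ge g_\alpha(n).\end{cases}$$
As $\rk(D^\alpha_i)\ge\rk(E^\alpha_i)-1$, the sequence $D^\alpha$ is a condition. Let $X=\{x_\alpha,y_\alpha : \alpha<\w_1\}$.

For each $\alpha$, the set $X\sm[E^\alpha]$ is countable. Since Borel maps on $X$ extend to $K$, every Borel image of $X$ in $\w^\w$ is bounded.
Given $\Ga$-families $(U^n_m)_{m<\w}$, let $f(x)(n)$ be the least $k$ such that $x\in U^n_m$ for all $m\ge k$.
If $b$ bounds $f$ on $X$, then $(U^n_{b(n)})_{n<\w}$ is a $\Ga$-family. Thus, $X$ satisfies $\sone(\Ga,\Ga)$.

For each $n$, consider the family
$$U_{i,c}=\{x\in X : x(i)\sub c\}\qquad(i\in N_n,\ c\in2^{H_i}).$$
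Its traces are infinite. The points $x_\alpha$ and $y_\alpha$ agree on all but finitely many $i\in N_n$.
If $\alpha<\beta$, then $x_\beta(i)$ extends $x_\alpha(i)$ for all but finitely many $i$. Hence this is a $\Tau$-family.
Suppose that finitely many sets are selected from each of these families.
Take $\alpha$ such that $i<g_\alpha(n)$ whenever $U_{i,c}$ is selected from the $n$-th family.
For such $i$, the nodes $x_\alpha(i)$ and $y_\alpha(i)$ are incomparable. Thus, no selected set contains both $x_\alpha$ and $y_\alpha$.
\end{proof}

\subsection{A set satisfying $\ufin(\Op,\Tau^*)$ but not $\sfin(\Ga,\Om)$}
The next theorem strengthens Peng's counterexample \cite{Peng}, and shows that Theorem~\ref{peng} fails for $\tau^*$-covers.
Here and in the next subsection, we use the Galvin--Miller method \cite{GM} of guaranteeing membership in an open set by prescribing a point on an interval.

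\begin{thm}\label{star}
Assume CH. There is a set of reals that satisfies $\ufin(\Op,\Tau^*)$, but not $\sfin(\Ga,\Om)$.
\end{thm}
\begin{proof}
Let $K=\prod_m\{0,\dots,m\}$, and let $Q$ be the countable set of points of $K$ that eventually agree with the identity.
Let $\cU$ be a collection of open subsets of $K$ that covers $Q$, and let $a<\w$.
Only finitely many points of $K$ agree with the identity on $[a,\w)$. Thus, there are a finite $\cF\sub\cU$ and $b>a$ such that
$\bigcup\cF$ contains every point that agrees with the identity on $[a,b)$.

Enumerate as $(\cU^\alpha_n)_{n<\w}$, for $\alpha<\w_1$, all sequences of countable collections of open subsets of $K$ that cover $Q$.
Enumerate as $\varphi_\alpha$ the points of $K$ that tend to infinity.
At step $\alpha$, we define points $x^0_\alpha,x^1_\alpha$, and infinite sets $R^\xi_\alpha\sub\w$ for $\xi\le\alpha$.

Enumerate the countable set $X_\alpha=Q\cup\{x^0_\beta,x^1_\beta : \beta<\alpha\}$.
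By the first paragraph, there are pairwise disjoint finite intervals $I^\alpha_{n,e}$, for $n<\w$ and $e<2$, and finite unions $W^\alpha_n$ of members of $\cU^\alpha_n$, such that:
\begin{enumerate}
\item $W^\alpha_n$ contains each point that agrees with the identity on $I^\alpha_{n,0}$ or on $I^\alpha_{n,1}$.
\item $W^\alpha_n$ contains those of the first $n$ points of $X_\alpha$ that are covered by $\cU^\alpha_n$.
\end{enumerate}
For each $\xi\le\alpha$, choose an infinite set $R^\xi_\alpha$ with $R^\xi_\alpha\as R^\xi_\beta$ whenever $\xi\le\beta<\alpha$.
Thin out these countably many sets so that the intervals $I^\xi_{n,e}$, for $\xi\le\alpha$, $n\in R^\xi_\alpha$ and $e<2$, are pairwise disjoint.
Let $x^e_\alpha$ agree with the identity on the intervals $I^\xi_{n,e}$, for $\xi\le\alpha$ and $n\in R^\xi_\alpha$, and with $\varphi_\alpha$ elsewhere.
The pointwise minimum of $x^0_\alpha$ and $x^1_\alpha$ is $\varphi_\alpha$.

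Let $X=\bigcup_\alpha X_\alpha$. Suppose that each $\cU^\xi_n$ covers $X$, and consider the traces on $(W^\xi_n)_{n<\w}$.
The points of $X_\xi$ have cofinite traces. For $\alpha\ge\xi$, the traces of $x^0_\alpha$ and $x^1_\alpha$ contain $R^\xi_\alpha$.
Thus $\{R^\xi_\alpha : \xi\le\alpha<\w_1\}$ is a linear refinement of the traces, and $X$ satisfies $\ufin(\Op,\Tau^*)$.

All points of $X$ tend to infinity, so for each $n$ the sets $U^n_m=\{x\in X : x(m)>n\}$ form a $\Ga$-family.
Let $F_n\sub\w$ be finite sets. The function $m\mapsto\min(\{m\}\cup\{n : m\in F_n\})$ is equal to some $\varphi_\alpha$.
If $m\in F_n$, then $\varphi_\alpha(m)\le n$, so $U^n_m$ does not contain both $x^0_\alpha$ and $x^1_\alpha$.
\end{proof}

\subsection{A set satisfying $\sfin(\Om,\Tau)$ but not $\ufin(\Op,\Ga)$}
A \emph{block sequence} is a sequence $D=(d_k)_{k<\w}$ of nonempty finite subsets of $\w$ with $\max d_k<\min d_{k+1}$.
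A \emph{condensation} of $D$ is a block sequence whose blocks are unions of blocks of $D$.
Block sequences carry the product of the discrete topologies.
We use Milliken's Theorem \cite{Mill} (see also \cite{Tod}):
\emph{for each open set of block sequences, every block sequence has a condensation whose condensations are all inside this set or all outside it.}

Write $E\le^*D$ if some tail of $E$ is a condensation of $D$. By diagonalization, countable $\le^*$-decreasing sequences have lower bounds.

\begin{thm}\label{mill}
Assume CH. There is a set of reals that satisfies $\sfin(\Om,\Tau)$, but not $\ufin(\Op,\Ga)$.
\end{thm}
\begin{proof}
Enumerate $\w^\w$ as $\{f_\alpha : \alpha<\w_1\}$, and list in order type $\w_1$ all sequences of countable families of open subsets of $P(\w)$.
We construct $\le^*$-decreasing block sequences $D^\alpha$, taking lower bounds at limit steps.
Let $x_\alpha$ be the union of the blocks of $D^\alpha$, and let $X_\alpha$ be the countable set of all finite modifications of the sets $x_\beta$, for $\beta\le\alpha$.
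Our set is $X=\bigcup_\alpha X_\alpha$.

Given $D^\alpha$, we define a condensation $E$ of it. If the $\alpha$-th sequence does not consist of $\Om$-families for $X_\alpha$, let $E=D^\alpha$.
Suppose that it does. Enumerate $X_\alpha$, and put $m_0=0$.
Given $m_k$, choose in the $k$-th family a set $U_k$ containing the first $k$ points of $X_\alpha$, and all sets that agree with $x_\alpha$ on $[m_k,\w)$.
Choose $m_{k+1}$, splitting no block of $D^\alpha$, so large that $d_k=x_\alpha\cap[m_k,m_{k+1})$ is nonempty and
\begin{equation}\label{eq:window}
x\cap[m_k,m_{k+1})=d_k\ \Longrightarrow\ x\in U_k.
\end{equation}
For a nonempty union $e$ of sets $d_k$, let $k(e)$ be the least $k$ with $d_k\sub e$.
For a finite set $s\sub\w$, let $O_s$ be the set of condensations $(c_j)_{j<\w}$ of $(d_k)_{k<\w}$ such that
$$s\cup c_0\cup\bigcup_{j\ge2}c_j\in U_{k(c_1)}.$$
This set is relatively open.

We build $E=(e_j)_{j<\w}$ by fusion, starting with $(d_k)_{k<\w}$.
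At step $j$, let $e_j$ be the first block of the current sequence. Use Milliken's Theorem to replace the rest of this sequence by a condensation
that is homogeneous for all sets $O_s$ with $s\sub[0,\max e_j]$.
In the end, for each $j$ and each such $s$, the condensations of $(e_l)_{l>j}$ are all inside $O_s$ or all outside it.

In both cases, let $D^{\alpha+1}$ be a subsequence of $E$ so sparse that $\min(x_{\alpha+1}\sm n)>f_\alpha(n)$ for infinitely many $n$.
The continuous map $x\mapsto(\min(x\sm n))_{n<\w}$ is then unbounded on $X$. Continuous images of Hurewicz sets in $\w^\w$ are bounded \cite{coc2},
so $X$ does not satisfy $\ufin(\Op,\Ga)$.

Suppose that the $\alpha$-th sequence consists of $\Om$-families for $X$.
In the notation of step $\alpha$, we show that $(U_{k(e_l)})_{l<\w}$ is a $\Tau$-family for $X$.
The points of $X_\alpha$ have cofinite traces. For $\beta>\alpha$, the sets $L_\beta=\{l : e_l\sub x_\beta\}$ are infinite and $\as$-decreasing.
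It suffices to show that the trace of a finite modification $x$ of $x_\beta$ is cofinite, or else differs from $L_\beta$ by a finite set.

Choose $j$ such that $x\sm[0,\max e_j]$ is a union of blocks of $E$, and let $s=x\cap[0,\max e_j]$.
Consider any $l$ such that $x$ contains a block strictly between $e_j$ and $e_l$.
If $e_l\sub x$, then $x\in U_{k(e_l)}$ by \eqref{eq:window}.
Otherwise, let $c_0$ be the part of $x$ strictly between $e_j$ and $e_l$, let $c_1=e_l$, and let $c_2,c_3,\dots$ be the later blocks contained in $x$.
Then $x\in U_{k(e_l)}$ if and only if this condensation is in $O_s$. By homogeneity, the answer does not depend on $l$.
\end{proof}

\subsection{The Cohen and random models}
The following lemma goes back to Kunen \cite{Kunen}. We recall the argument.

\begin{lem}\label{kunen}
Add any number of Cohen reals, or of random reals by a measure algebra, to a model of CH.
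In the extension, every linear collection is refined by a weakly $\as$-decreasing sequence of length $\w_1$.
\end{lem}
\begin{proof}
It suffices to show that there is no strictly decreasing sequence of length $\w_2$. Suppose that $p$ forces $(\dot t_\alpha)_{\alpha<\w_2}$ to be one.
Each name $\dot t_\alpha$ is a Borel function of countably many coordinates, which we take to include those on which $p$ depends.
By CH and the $\Delta$-System Lemma, there are $\alpha<\beta$ and a permutation of the coordinates that fixes $p$ and exchanges $\dot t_\alpha$ with $\dot t_\beta$.
This is a contradiction.
\end{proof}

\begin{thm}\label{cantor}
Let $K$ be the Cantor space.
\begin{enumerate}
\item Under CH, $K$ satisfies $\sfin(\Om,\Tau^*)$.
\item After adding at least $\aleph_2$ Cohen reals to a model of CH, $K$ does not satisfy $\sfin(\Ga,\Tau^*)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $(U^n_m)_{m<\w}$ be $\Om$-families. As $K^n$ is compact, there is a finite set $F_n$ such that any $n$ points of $K$ lie in a single set $U^n_m$ with $m\in F_n$.
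Let $I=\bigcup_n\{n\}\times F_n$. Call $P\sub I$ \emph{rich} if, for each $k$, there are infinitely many $n$ such that any $k$ points lie in a single set $U^n_m$ with $(n,m)\in P$.
The set $I$ is rich. If $P$ is rich, then so is $P\cap t(x)$ for each $x\in K$.
A countable $\as$-decreasing sequence of rich sets has a rich pseudointersection.
By recursion along an enumeration of $K$ in order type $\w_1$, we obtain a linear refinement of the traces.

(2) Identify $K$ with $(\w+1)^\w$. For each $n$, the sets $U^n_m=\{x : x(n)\neq m\}$, for $m<\w$, form a $\Ga$-family.
Suppose that a $\Tau^*$-family is obtained by selecting finitely many sets from each.
By Lemma~\ref{kunen}, $K$ is covered by $\aleph_1$ sets of the form $\bigcap_{(n,m)\in R}U^n_m$, where $R$ is an infinite set of selected pairs.
Each such set is closed. It is nowhere dense, since $R$ involves infinitely many $n$. This contradicts $\covM>\aleph_1$.
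\end{proof}

A \emph{Sierpi\'nski set} is an uncountable set that meets every null set in a countable set.
Such sets satisfy $\sone(\Ga,\Ga)$ and, not being null, fail $\sone(\Op,\Op)$.
A set of reals satisfies $\sfin(\Om,\Om)$ if and only if all of its finite powers are Menger.
These facts, and the use of sums of Sierpi\'nski sets to refute $\sfin(\Om,\Om)$, are from \cite{coc2}.

\begin{thm}\label{random}
After adding $\aleph_2$ random reals to a model of CH, there is a Sierpi\'nski set that satisfies $\sone(\Tau^*,\Ga)$ and whose square is not Menger.
This set satisfies neither $\sone(\Op,\Op)$ nor $\sfin(\Om,\Om)$.
\end{thm}
\begin{proof}
Identify $2^\w$ with $P(\w)$. Let $r_\alpha$, for $\alpha<\w_2$, be the random reals.
In the ground model, enumerate with repetitions the infinite sets containing $0$ as $a_\alpha$, for $\alpha<\w_2$. Let
$$X=\{r_\alpha,\ r_\alpha\mathbin{\triangle}a_\alpha : \alpha<\w_2\}.$$
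Each Borel set is coded using countably many of the random reals, and the remaining ones are independent random reals over the model they generate.
Hence $X$ is a Sierpi\'nski set, and each Borel set of positive measure contains $\aleph_2$ points of $X$.

Distinct points of $X$ have infinite symmetric difference.
Thus, $\triangle$ maps the clopen set $\{(x,y)\in X^2 : 0\in x\mathbin{\triangle}y\}$ continuously into $[\w]^\w$.
The image contains all sets $a_\alpha$. Their increasing enumerations are dominating, as random forcing is $\w^\w$-bounding.
Since the Menger property passes to closed subsets and excludes dominating continuous images, $X^2$ is not Menger.

It remains to show that each $\Tau^*$-family has a $\Ga$-subfamily. Extend its members to open subsets of $2^\w$, so that $t(x)$ is defined for all $x\in2^\w$.
By Lemma~\ref{kunen}, the traces of the points of $X$ are refined by a weakly decreasing sequence $(R_\xi)_{\xi<\w_1}$. The Borel sets
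$$B_\xi=\{x\in2^\w : R_\xi\as t(x)\}$$
increase with $\xi$ and cover $X$. Their measures are constant from some $\eta$ on.
Then $X\sm B_\eta$ is covered by $\aleph_1$ null sets, so its cardinality is at most $\aleph_1$.
It follows that $B_\eta$ has measure one, and hence that $X\sm B_\eta$ is countable.
Thus $X\sub B_\xi$ for some $\xi$, and $R_\xi$ indexes a $\Ga$-subfamily.
\end{proof}

\subsection{Completing the classification}
We refer to the properties by their numbers in Figure~\ref{fig}, and write $P\nto Q$ if, consistently, some set of reals satisfies $P$ but not $Q$.
The \emph{critical cardinality} of a property is the least cardinality of a set of reals that fails it. We need the following known results.
\begin{enumerate}
\item[(a)] The Cantor space satisfies (17) and (18), but not (3). Under CH, some Luzin set satisfies (11) but not (20) \cite{coc2}.
\item[(b)] For $\Theta=\Tau$, the critical cardinalities of (0), (14) and (7) are $\mathfrak b$, $\min\{\mathfrak b,\mathfrak s\}$ and a cardinal denoted $\mathfrak{od}$.
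Consistently, $\mathfrak{od}<\min\{\mathfrak b,\mathfrak s\}$ \cite{MiST}.
\item[(c)] For $\Theta=\Tau^*$, after adding $\aleph_3$ Cohen reals to a model of CH, the critical cardinalities of (18), (9), (19) and (10) are
$\aleph_1$, $\aleph_2$, $\aleph_2$ and $\aleph_3$, respectively \cite{MaST}.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
The positive assertions follow from Theorems~\ref{collapse}, \ref{roth}, \ref{GO} and~\ref{peng}.

Since $\Tau\sub\Tau^*$, facts (a)--(c) and Theorems~\ref{tree} and~\ref{random} give, for both values of $\Theta$,
$$17\nto3,\quad18\nto3,\quad11\nto20,\quad0\nto7,\quad10\nto19,\quad0\nto15,\quad4\nto11,\quad4\nto17.$$
For $\Theta=\Tau^*$, facts (a) and (c) and Theorems~\ref{cantor} and~\ref{star} also give
$$9\nto18,\quad16\nto3,\quad18\nto12,\quad19\nto13.$$
For $\Theta=\Tau$, fact (b) and Theorems~\ref{mill} and~\ref{star} also give
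$$14\nto7,\quad16\nto18,\quad20\nto13.$$

If $P_0\nto Q$ and $P_0\to P$, then $P\nto Q$. In this way, the displayed results give $P\nto Q$ for each entry $Q$ in row $P$ of Table~\ref{tab}.
Now fix $P$, and follow the arrows of Figure~\ref{fig} together with the implications stated in the relevant theorem.
Each property that is not reached from $P$ implies one of the entries in row $P$, and so is not a provable consequence of $P$.
The only exceptions are property (2) in rows 12 and 14, for $\Theta=\Tau$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{c|l|l||c|l|l}
$P$ & $\Theta=\Tau^*$ & $\Theta=\Tau$ & $P$ & $\Theta=\Tau^*$ & $\Theta=\Tau$\\ \hline
0 & 7, 15 & 7, 15 & 11 & 20 & 20\\
1 & 7, 15, 18 & 7, 15 & 12 & 3, 15, 18 & 7, 15, 18\\
2 & 7, 15, 19 & 7, 15, 19 & 13 & 3, 15, 19 & 3, 15, 19\\
3 & 7, 20 & 7, 20 & 14 & 3, 17, 18 & 7, 17, 18\\
4 & 11, 17 & 11, 17 & 15 & 3, 17, 19 & 3, 17, 19\\
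5 & 11, 17, 18 & 11, 17 & 16 & 3, 18 & 18\\
6 & 11, 17, 19 & 11, 17, 19 & 17 & 3, 19 & 3, 19\\
7 & 11, 20 & 11, 20 & 18 & 3, 12, 15 & 3, 15\\
8 & none & none & 19 & 3, 13 & 3, 15, 18\\
9 & 18 & none & 20 & 3, 13, 19 & 3, 13\\
10 & 19 & 19 & 21 & 3, 20 & 3, 20
\end{tabular}
\medskip
\caption{Properties that do not provably follow from $P$}\label{tab}
\end{table}

These results also answer the question in \cite{OPiT} about finite powers of the properties defined by $\tau$-covers.

\begin{cor}
The property $\sone(\Om,\Tau)$ is preserved by finite powers. None of $\sfin(\Om,\Tau)$, $\sone(\Tau,\Ga)$, $\sone(\Tau,\Tau)$, $\sone(\Tau,\Om)$,
$\sfin(\Tau,\Tau)$ and $\sfin(\Tau,\Om)$ is provably preserved by squares.
\end{cor}
\begin{proof}
The property $\sone(\Om,\Tau)=\sone(\Om,\Ga)$ is preserved by finite powers \cite{coc2}.
If $X^2$ satisfies $\sfin(\Ga,\Tau)$, then $X$ is Hurewicz \cite{MiST}. Thus, Theorem~\ref{mill} handles $\sfin(\Om,\Tau)$.
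The other five properties lie between $\sone(\Tau^*,\Ga)$ and the Menger property, so Theorem~\ref{random} applies.
\end{proof}

\section{Open problems}

Of all implications between two properties in the same diagram, only the following remain undecided.

\begin{prob}
Does $\sfin(\Ga,\Tau)$ imply $\sone(\Ga,\Om)$? If not, does $\sfin(\Tau,\Tau)$?
\end{prob}

By Theorem~\ref{GO}, a counterexample must satisfy $\sone(\Ga,\Op)$. It must fail $\sone(\Tau,\Op)$,
because the last paragraph of the proof of Theorem~\ref{roth}, applied to $\Ga$-families, shows that
$\sfin(\Ga,\Tau)$ and $\sone(\Tau,\Op)$ together imply $\sone(\Ga,\Om)$.

Our counterexamples come from several models of set theory.

\begin{prob}
Is there a single model in which the 22 properties in the diagram for $\tau^*$-covers are pairwise distinct?
\end{prob}

\end{document}
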